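\documentclass[12pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bc}{\mathbf{c}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\cd}{\bc\bd}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Asc}{\operatorname{Asc}}
\newcommand{\Pk}{\operatorname{Pk}}

\begin{document}

\title[The Murai--Nevo conjecture for simplicial spheres]{A short proof of the Murai--Nevo conjecture for simplicial spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Murai and Nevo conjectured that the coefficients of the $\cd$-index of a Gorenstein* poset form the Hilbert function of a standard multigraded algebra. Karu proved this for simplicial homology spheres by means of recursive shellings of fans. We give a short elementary proof of his theorem. A sum over signs shows that the $\cd$-index counts, by their peaks, the paths in which any two consecutive heights have a positive sum. These paths are the faces of a coloured simplicial complex, because raising a path preserves the condition.
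\end{abstract}

\maketitle

\section{Introduction}

By the theorem of Billera, Lee and Stanley \cite{BilleraLee,StanleyG}, the $g$-vectors of simplicial polytopes are characterized as Hilbert functions of standard graded algebras. Murai and Nevo \cite{MuraiNevo} proposed that the flag numbers of a Gorenstein* poset obey a restriction of the same kind, with the $\cd$-index in the role of the $g$-vector. We state their conjecture in the notation of \cite{KaruM}.

Let $P$ be a graded poset of rank $n+1$, and let $[n]=\{1,\ldots,n\}$. For $S\subset[n]$, the flag number $f_S$ counts the chains in $P$ whose set of ranks is $S$. Put
\[ \Psi_P=\sum_{S\subset[n]} f_S\prod_{i\in[n]\smallsetminus S}(t_i-1). \]
A $\cd$-monomial of degree $n$ is a word in the letters $\bc$ and $\bd$, of lengths $1$ and $2$, that fills the places $1,\ldots,n$. It stands for a product with a factor $t_i+1$ for a $\bc$ in place $i$, and a factor $t_i+t_{i+1}$ for a $\bd$ in places $i,i+1$. Its multidegree is $e_S=\sum_{i\in S}e_i\in\ZZ^n$, where $S$ is the set of places at which a $\bd$ begins. Thus
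\[ \bd\bc\bd=(t_1+t_2)(t_3+1)(t_4+t_5) \]
has multidegree $e_1+e_4$. If $P$ is Eulerian, then $\Psi_P$ is a unique linear combination of $\cd$-monomials \cite{BayerKlapper}, the $\cd$-index of $P$. This applies when $P$ is Gorenstein*, that is, when the order complex of $P\smallsetminus\{\hat 0,\hat 1\}$ is a homology sphere. We denote by $\Psi_{P,v}$ the coefficient of the monomial of multidegree $v$, and set $\Psi_{P,v}=0$ if there is no such monomial.

Fix a field $k$. A commutative $\ZZ^n$-graded $k$-algebra $A$ is standard if $A_0=k$ and elements of degrees $e_1,\ldots,e_n$ generate it.

\begin{conjecture}[Murai--Nevo]\label{conj}
For every Gorenstein* poset $P$ of rank $n+1$, some standard $\ZZ^n$-graded $k$-algebra $A$ satisfies $\dim A_v=\Psi_{P,v}$ for all $v\in\ZZ^n$.
\end{conjecture}

The conjecture implies that $\Psi_{P,e_S}\le\prod_{i\in S}\Psi_{P,e_i}$, which Murai and Yanagawa \cite{MuraiYanagawa} proved in general. It also implies that $\Psi_{P,v+w}\le\Psi_{P,v}\Psi_{P,w}$ for $v,w\in\ZZ^n_{\ge0}$, which Karu \cite{KaruM} proved for shellable posets. We do not revisit these inequalities. Our subject is the main theorem of \cite{KaruM}, which settles the conjecture itself in the simplicial case.

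\begin{theorem}[Karu]\label{thm-main}
Conjecture~\ref{conj} is true when $P$ is the face poset, with $\hat1$ adjoined, of a Gorenstein* simplicial complex $\Delta$.
\end{theorem}

Karu's proof starts from the description of the $\cd$-index by operations on fans, a consequence of the sheaf theory in \cite{Karu}. It computes these operations on two families of product fans and encodes the outcome by lattice paths subject to four conditions. It then defines a product of paths, checks associativity and generation, and finally passes from shellable spheres to general ones.

We count chains directly instead. Let $\dim\Delta=n-1$, where $n\ge1$ (for $n=0$ take $A=k$). Let $f_a$ be the number of faces with $a$ vertices, and define the $h$-vector by
\begin{equation}\label{eq-h}
\sum_{r=0}^n h_rt^r=\sum_{a=0}^n f_a(t-1)^{n-a}.
\end{equation}
All that we need to know about $\Delta$ is the classical fact \cite[Chapter~II]{StanleyBook} that
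\begin{equation}\label{eq-DS}
h_n=1,\qquad h_r=h_{n-r}\ge0\quad\text{for } 0\le r\le n.
\end{equation}

For $0\le i<n$ let
\[ Y_i=\{-i,\,-i+2,\,\ldots,\,i-2,\,i\}. \]
Let $Y_n$ consist of $h_r$ distinct real numbers from the open interval $(2r-n-1,\,2r-n+1)$, for each $r=0,\ldots,n$. By \eqref{eq-DS} we can choose them so that $Y_n=-Y_n$ and $n\in Y_n$. (If $n$ is even and $h_{n/2}$ is odd, one of them is $0$.)

\begin{definition}
A \emph{path} is a sequence $y=(y_0,\ldots,y_n)$ with $y_i\in Y_i$. It is \emph{positive} if
\[ y_{i-1}+y_i>0\quad\text{for all } i\in[n]. \]
Its set of \emph{peaks} is $\Pk(y)=\{i\in[n-1] : y_{i-1}<y_i>y_{i+1}\}$.
\end{definition}

\begin{theorem}\label{thm-count}
For every $S\subset[n]$, there are exactly $\Psi_{P,e_S}$ positive paths with set of peaks $S$.
\end{theorem}

For instance, the boundary of the $4$-simplex has all $h_r=1$, and we may take $Y_4=\{0,\pm2,\pm4\}$. The term $4\bd^2$ of its $\cd$-index comes from the paths
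\[ (0,1,0,1,0),\quad(0,1,0,3,-2),\quad(0,1,0,3,0),\quad(0,1,0,3,2). \]

We prove Theorem~\ref{thm-count} in Section~2 and deduce Theorem~\ref{thm-main} in Section~3. The algebra $A$ is explicit, with a basis of monomials indexed by the positive paths. Section~4 is not needed for the proof. It uses the construction to answer a question of Nevo, Petersen and Tenner \cite{NPT}.

Several ideas come from earlier work. From \cite{KaruM} we take the use of paths whose last step carries the $h$-vector, and the device of cutting a path into pieces of which it is the pointwise minimum. Our paths are inversion sequences centred at zero, and Lemma~\ref{lem-asc} is a form of the familiar expression for the flag $h$-vector of a simplicial complex by descents of permutations; compare \cite{StanleyCD,BrentiWelker}. Stanley \cite{StanleyCD} expanded $\Psi_P$ in the numbers $h_r$, and Hetyei \cite{Hetyei} interpreted the terms by Andr\'e permutations. That summing over signs produces peaks is well known for signed permutations \cite{BER,ABN}. The symmetry we use was suggested by the flips of Kantarc\i{} O\u{g}uz \cite{Oguz}, which in our coordinates negate an initial part of a path. Our contribution is to sum over the signs of centred inversion sequences. This replaces the shellings, and it leads to a single condition that visibly survives when a path is raised.

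\section{Signed paths}

By construction, the sets $Y_i$ have the following properties for $i\in[n]$.
\begin{itemize}
\item[(a)] $Y_{i-1}$ and $Y_i$ are disjoint, and both are symmetric about $0$.
\item[(b)] The only element of $Y_i$ greater than $i-1$ is $i$.
\end{itemize}
Step $i$ of a path goes from $y_{i-1}$ to $y_i$. It is an \emph{ascent} if $y_{i-1}<y_i$ and a \emph{descent} otherwise. Let $\Asc(y)\subset[n]$ be the set of ascents, and give $y$ the weight $w(y)=\prod_{i\in\Asc(y)}t_i$.

\begin{lemma}\label{lem-asc}
$\Psi_P$ is the sum of the weights of all paths.
\end{lemma}

\begin{proof}
Let $r_i\in\{0,\ldots,i\}$ be the integer with $|y_i-(2r_i-i)|<1$. For $i<n$ we have $y_i=2r_i-i$, while $h_r$ values of $y_n$ have $r_n=r$. Step $i$ is an ascent if and only if $r_{i-1}<r_i$.

For $0\le a<b\le n$, the increasing sequences $(y_a,\ldots,y_{b-1})$ therefore correspond to the sequences $0\le r_a<\cdots<r_{b-1}\le b-1$, the bounds $r_i\le i$ being automatic. There are $\binom ba$ of them. In the same way, the number of increasing sequences $(y_a,\ldots,y_n)$ is $\sum_r h_r\binom r{n-a}$. This equals $f_a$, as one sees by replacing $t$ with $t+1$ in \eqref{eq-h}.

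Let $S=\{s_1<\cdots<s_m\}\subset[n]$ and $s_0=0$. A path that ascends at every step outside $S$ is an arbitrary concatenation of increasing sequences starting at the positions $s_0,\ldots,s_m$. The number of such paths is
\[ \binom{s_1}{s_0}\binom{s_2}{s_1}\cdots\binom{s_m}{s_{m-1}}f_{s_m}. \]
This is $f_S$, since a chain of faces can be chosen from the top down. Hence
\[ \Psi_P=\sum_y\ \sum_{T\subset\Asc(y)}\ \prod_{i\in T}(t_i-1)=\sum_y w(y).\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-count}]
By (a), the entries $y_{i-1}$ and $y_i$ of a path have different absolute values. Say that the one with the larger absolute value \emph{controls} step $i$. This entry is nonzero, and $y_{i-1}+y_i$ has the same sign as it does. It is the upper end of the step if it is positive, and the lower end if it is negative.

Changing signs of entries gives another path, in which the same positions control the same steps. Call two paths equivalent if they differ only in the signs of controlling entries. Each class contains exactly one positive path $y$, namely the one whose controlling entries are all positive.

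Within a class the signs of the controlling entries are independent, and each sign determines the directions of the steps that its entry controls. So the total weight of the class is a product with one factor for each controlling entry. An entry that controls only step $i$ gives the factor $t_i+1$, which is a $\bc$. An entry that controls steps $i$ and $i+1$ gives $t_i$ when positive and $t_{i+1}$ when negative, so its factor is a $\bd$. In the positive path $y$ every step is controlled by its upper end, so the second case occurs exactly when $i\in\Pk(y)$.

The weight of the class is thus the $\cd$-monomial of multidegree $e_{\Pk(y)}$. Now sum over the classes and apply Lemma~\ref{lem-asc}.
\end{proof}

\begin{example}\label{ex}
Let $n=6$ and $4\in Y_6$. The positive path $y=(0,1,2,-1,2,1,4)$ has peaks $2$ and $4$. Its class consists of the $16$ paths $(0,\pm1,\pm2,-1,\pm2,1,\pm4)$, of total weight $\bc\bd\bd\bc$.
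\end{example}

\section{Coloured complexes}

Let $y$ be a positive path with peaks $s_1<\cdots<s_m$, and put $s_{m+1}=n$. The \emph{block} of the peak $s_j$ is the set $\{s_j+1,\ldots,s_{j+1}\}$. For $T\subset\Pk(y)$ define a path $y^T$ by
\[ y^T_i=\begin{cases} y_i&\text{if $i$ lies in the block of a peak in $T$,}\\ i&\text{otherwise.}\end{cases} \]
In Example~\ref{ex} we get $y^{\{2\}}=(0,1,2,-1,2,5,6)$ and $y^{\{4\}}=(0,1,2,3,4,1,4)$.

\begin{lemma}\label{lem-raise}
Let $y$ be a positive path and $U\subset T\subset\Pk(y)$. Then
\begin{enumerate}
\item[(i)] $y^{\Pk(y)}=y$;
\item[(ii)] $y^T$ is positive and $\Pk(y^T)=T$;
\item[(iii)] $(y^T)^U=y^U$.
\end{enumerate}
\end{lemma}

\begin{proof}
A positive path begins with an ascent, because $y_0=0$. Its peaks are therefore the starting points of its maximal runs of descents. In particular $y$ ascends up to position $s_1$, and (b) gives $y_i=i$ for $i\le s_1$. This proves (i).

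Thus $y^T$ arises from $y$ by raising the entries in some blocks to their largest possible values, so it is positive. If $i\le s_1$ or $i$ lies in a raised block, then $y^T_i=i$ and step $i$ is an ascent. In any other block only the first step can be affected. It is a descent whose starting point can only go up, so it remains a descent. Hence the maximal runs of descents of $y^T$ are those of $y$ that start at a peak in $T$. This proves (ii).

The block of $s\in T$ in $y^T$ is its block in $y$, possibly followed by raised blocks, on which $y^T_i=i$. This gives (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Let $V$ be the set of positive paths with exactly one peak, and colour each of them by its peak. To a positive path $y$ attach the set
\[ F(y)=\{\,y^{\{s\}} : s\in\Pk(y)\,\}. \]
By Lemma~\ref{lem-raise}(ii), this is a subset of $V$ with one element of each colour in $\Pk(y)$. By (i), $y$ is the pointwise minimum of $(0,1,\ldots,n)$ and the paths in $F(y)$, so $F$ is injective. By (iii), the subsets of $F(y)$ are the sets $F(y^T)$. The sets $F(y)$ therefore form a simplicial complex $\Gamma$. Put
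\[ A=k[x_u : u\in V]\Big/\Big(x_u^2\ \ (u\in V),\quad \prod_{u\in G}x_u\ \ (G\subset V,\ G\notin\Gamma)\Big), \]
with $\deg x_u=e_s$ for $u$ of colour $s$. This algebra is standard. It has a basis consisting of the monomials $\prod_{u\in F(y)}x_u$, of degree $e_{\Pk(y)}$, one for each positive path $y$. By Theorem~\ref{thm-count}, $\dim A_v=\Psi_{P,v}$ when $v=e_S$ for some $S$. For all other $v$ both sides are zero.
\end{proof}

\begin{remark}
The complex $\Gamma$ is $(n-1)$-coloured and has $\Psi_{P,e_S}$ faces with colour set $S$, so it also gives the conjecture in its original form \cite[Conjecture~4.3]{MuraiNevo}. The proof applies without change to any simplicial poset whose $h$-vector satisfies \eqref{eq-DS}, and it shows along the way that the $\cd$-index exists.
\end{remark}

\section{Barycentric subdivisions}

The $\gamma$-vector of the barycentric subdivision of $\Delta$ is defined by writing its $h$-polynomial $\Psi_P(t,\ldots,t)$ as $\sum_i\gamma_it^i(1+t)^{n-2i}$. Nevo, Petersen and Tenner proved that it is the $f$-vector of a balanced complex. They asked \cite[Section~5]{NPT} whether it is the $f$-vector of a flag complex, that is, one in which every set of pairwise adjacent vertices is a face.

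\begin{theorem}
The complex $\Gamma$ is flag. Consequently, for every Gorenstein* simplicial complex $\Delta$ there is a flag complex that has $\gamma_i$ faces with $i$ vertices, for all $i$.
\end{theorem}

\begin{proof}
Let $u^1,\ldots,u^m$, $m\ge2$, be pairwise adjacent vertices with colours $s_1<\cdots<s_m$, and put $s_{m+1}=n$. For $j<m$ let $z^j=\min(u^j,u^{j+1})$ be the positive path with $F(z^j)=\{u^j,u^{j+1}\}$. Its peaks are $s_j$ and $s_{j+1}$, so $s_{j+1}\ge s_j+2$. By the definition of $F$, each of the paths $u^j$, $1\le j\le m$, satisfies $u^j_i=i$ unless $s_j<i\le s_{j+1}$.

The path $y=\min(u^1,\ldots,u^m)$ therefore agrees with $z^1$ on the interval $I_1=[0,s_3]$, and with $z^j$ on $I_j=[s_j+1,s_{j+2}]$ for $1<j<m$. Any three consecutive positions lie in one of these intervals. So $y$ is positive and has no peaks other than $s_1,\ldots,s_m$. All of these are peaks, because $s_1$ is interior to $I_1$ and $s_{j+1}$ is interior to $I_j$. Thus $\{u^1,\ldots,u^m\}=F(y)$ is a face.

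Setting all $t_i=t$ turns $\bc$ into $1+t$ and $\bd$ into $2t$. Hence $\gamma_i$ is $2^i$ times the number of faces of $\Gamma$ with $i$ vertices. As in \cite[Lemma~4.1]{MuraiNevo}, replace each vertex in the graph of $\Gamma$ by two nonadjacent copies, and join copies of adjacent vertices. Since $\Gamma$ is flag, the new graph has exactly $\gamma_i$ cliques of size $i$.
\end{proof}

\begin{thebibliography}{10}

\bibitem{ABN}
M.~Aguiar, N.~Bergeron, and K.~Nyman.
\newblock The peak algebra and the descent algebras of types $B$ and $D$.
\newblock {\em Trans. Amer. Math. Soc.}, 356:2781--2824, 2004.

\bibitem{BayerKlapper}
M.~M. Bayer and A.~Klapper.
\newblock A new index for polytopes.
\newblock {\em Discrete Comput. Geom.}, 6:33--47, 1991.

\bibitem{BER}
L.~J. Billera, R.~Ehrenborg, and M.~Readdy.
\newblock The $\bc$-$2\bd$-index of oriented matroids.
\newblock {\em J. Combin. Theory Ser. A}, 80:79--105, 1997.

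\bibitem{BilleraLee}
L.~J. Billera and C.~W. Lee.
\newblock Sufficiency of McMullen's conditions for $f$-vectors of simplicial polytopes.
\newblock {\em Bull. Amer. Math. Soc. (N.S.)}, 2:181--185, 1980.

\bibitem{BrentiWelker}
F.~Brenti and V.~Welker.
\newblock $f$-vectors of barycentric subdivisions.
\newblock {\em Math. Z.}, 259:849--865, 2008.

\bibitem{Hetyei}
G.~Hetyei.
\newblock On the $cd$-variation polynomials of Andr\'e and simsun permutations.
\newblock {\em Discrete Comput. Geom.}, 16:259--275, 1996.

\bibitem{Oguz}
E.~Kantarc\i{} O\u{g}uz.
\newblock Connecting descent and peak polynomials.
\newblock arXiv:1806.05353, 2018.

\bibitem{Karu}
K.~Karu.
\newblock The $cd$-index of fans and posets.
\newblock {\em Compos. Math.}, 142:701--718, 2006.

\bibitem{KaruM}
K.~Karu.
\newblock $M$-vector analogue for the $\cd$-index.
\newblock arXiv:1412.6048, 2014.

\bibitem{MuraiNevo}
S.~Murai and E.~Nevo.
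\newblock On the $\cd$-index and $\gamma$-vector of S*-shellable CW-spheres.
\newblock {\em Math. Z.}, 271:1309--1319, 2012.

\bibitem{MuraiYanagawa}
S.~Murai and K.~Yanagawa.
\newblock Squarefree $P$-modules and the $\cd$-index.
\newblock {\em Adv. Math.}, 265:241--279, 2014.

\bibitem{NPT}
E.~Nevo, T.~K. Petersen, and B.~E. Tenner.
\newblock The $\gamma$-vector of a barycentric subdivision.
\newblock {\em J. Combin. Theory Ser. A}, 118:1364--1380, 2011.

\bibitem{StanleyG}
R.~P. Stanley.
\newblock The number of faces of a simplicial convex polytope.
\newblock {\em Adv. in Math.}, 35:236--238, 1980.

\bibitem{StanleyCD}
R.~P. Stanley.
\newblock Flag $f$-vectors and the $cd$-index.
\newblock {\em Math. Z.}, 216:483--499, 1994.

\bibitem{StanleyBook}
R.~P. Stanley.
\newblock {\em Combinatorics and commutative algebra}.
\newblock Birkh\"auser, Boston, second edition, 1996.

\end{thebibliography}

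\end{document}
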